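# A Counter-Free Proof of the Complexity of ATL and ATL\* Module Checking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Module checking asks whether an open system meets its specification however the environment restricts its own choices. Bozzelli and Murano proved that the problem is EXPTIME-complete for ATL and 3EXPTIME-complete for ATL\*, the latter even for a fixed two-player turn-based structure. We give a short, self-contained proof of this theorem. The main simplification is in the 3EXPTIME lower bound. Tape cells receive arbitrary names instead of numbers, and two names are compared by a challenge played after both have been written. The reduction therefore needs neither counters nor auxiliary copies of cells. All the upper bounds come from one parity game, without tree automata.

## 1 Introduction

*Model checking* evaluates a temporal formula on the tree of all executions of a system. For a system that interacts with an environment, one tree is not enough, since the environment may withhold some of its moves depending on the history. *Module checking*, due to Kupferman and Vardi [12], requires the formula to hold in every tree obtainable in this way. The problem is EXPTIME-complete for CTL and 2EXPTIME-complete for CTL\*.

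The logics ATL and ATL\* [1] describe what coalitions of agents can enforce. Jamroga and Murano showed that model checking these logics does not subsume module checking, and they combined the two frameworks [10, 11]. Bozzelli and Murano determined the complexity of the combination.

**Theorem 1 ([3]).**

1. *ATL\* module checking is 3EXPTIME-complete. Hardness holds for a fixed two-player turn-based structure.*
2. *ATL module checking is EXPTIME-complete.*
3. *Over fixed sets of agents and actions, module checking is in PTIME for every fixed ATL\* formula, and it is PTIME-hard for some fixed ATL formula.*

In this paper we give a simpler proof of Theorem 1. Our lower bounds use two agents and a suitable fixed set of actions. Our upper bounds in items 1 and 2 allow agents and actions to be part of the input.

The hard part is to simulate an alternating Turing machine with a tape of length $2^{2^n}$. In [3], each cell is numbered by a $2^n$-bit counter, whose bits are in turn numbered by an $n$-bit counter. Each bit has a marked copy on a side branch, and each cell has a copy in the form of a check-tree. The formula must enforce the shape of this encoding, the increments of both counters, and the agreement of all copies with their originals.

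Two observations remove these tasks.

* **Equality needs no copies.** Name a cell by a set of $n$-bit words, listed in any order. After a path has passed two cells, let a player spell a word. An LTL formula can tell whether this word lies in exactly one of the two names. The player can achieve this exactly when the names differ.
* **Alignment needs no counters.** Require that, in consecutive configurations, cells with equal names are followed by cells with equal names. By induction from the delimiters, the configurations are then aligned. Repeated or malformed names do no harm to this argument.

For the upper bounds we use the same classical ingredients as [3], namely deterministic word automata and positional strategies. We apply them directly. This avoids the alternating automata for game structures, the encoding of strategy trees as complete trees, and the translation into nondeterministic tree automata.

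**Related work.** The closest work is [3], later extended to pushdown systems in [4]. From [3] we keep the plan of letting the environment write a computation and letting a strategy of the system select a cell in the next configuration. Marking a position by leaving the main path goes back to Vardi and Stockmeyer [20]. Beutner and Finkbeiner [2] use a player to check a doubly exponential counter. Testing whether a final word occurs in an earlier list is the device behind the doubly exponential succinctness results of [5, 13]. Identifiers compared only for equality are standard in lower bounds for data words [6, 15]. Our contribution is to combine these last two devices in module checking. In Section 3, the labeling by basic subformulas follows [3, 18], and the check of all threads by one word automaton is the method of [14, 19].

## 2 Preliminaries

Let $AP$, $Ag$ and $Ac$ be finite nonempty sets of propositions, agents and actions. A sequence of colors satisfies the *parity condition* if the largest color occurring infinitely often is even. The upper bounds rely on three standard facts.

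* **(F1)** An LTL formula $\psi$ can be translated in exponential time into a nondeterministic Büchi automaton with $2^{O(|\psi|)}$ states [21].
* **(F2)** A nondeterministic Büchi automaton with $k$ states can be translated into a deterministic parity automaton with $2^{O(k\log k)}$ states and $O(k)$ colors, in time polynomial in this bound and in the size of the alphabet [16, 17]. Adding 1 to all colors complements the result.
* **(F3)** In a possibly infinite parity game with finitely many colors, every position is won by one of the players. Each player has a single positional strategy that wins from all of that player's winning positions. A game with $v$ positions and $c$ colors can be solved in time $v^{O(c)}$ [7, 22].

### 2.1 Concurrent Game Structures

A *concurrent game structure* (CGS) is a tuple $\mathcal G=\langle S,s_0,Lab,\tau\rangle$ with initial state $s_0\in S$, labeling $Lab:S\to2^{AP}$, and a partial transition function $\tau:S\times Ac^{Ag}\to S$. Elements of $Ac^{Ag}$ are *decisions*. At least one decision is defined at each state, and the resulting states are its *successors*. A finite CGS is given by its transition table.

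A state is *controlled* by an agent if the decisions defined there agree on all other agents. The agent is *passive* there if they agree on its own action. A CGS is *turn-based* if every state is controlled by some agent.

Let $A\subseteq Ag$. Fixing the actions of $A$ at a state $s$ leaves a set of possible successors. The nonempty sets arising in this way are the *options* of $A$ at $s$. A *strategy* for $A$ maps each finite path to an option at its last state. Its *outcomes* from $s$ are the infinite paths from $s$ that always continue inside the selected option.

### 2.2 The Logics ATL\* and ATL

The formulas of ATL\* are given by
$$\varphi::=\mathit{true}\mid p\mid\neg\varphi\mid\varphi\vee\varphi\mid\mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi\mid\langle\!\langle A\rangle\!\rangle\varphi .$$
They are evaluated on infinite paths as in LTL, with one more clause: $\langle\!\langle A\rangle\!\rangle\psi$ holds if $A$ has a strategy whose outcomes from the current state all satisfy $\psi$. Formulas of this form are *basic*. A *state formula* is a Boolean combination of propositions and basic formulas.

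In ATL, each quantifier applies to a formula $\theta$, $\mathsf X\theta$ or $\theta\,\mathsf U\,\theta'$, possibly negated, where $\theta,\theta'$ are ATL state formulas. We use $\mathsf F$ and $\mathsf G$ as usual, and we write $\mathsf A=\langle\!\langle\emptyset\rangle\!\rangle$ and $\mathsf E=\langle\!\langle Ag\rangle\!\rangle$ for the path quantifiers.

### 2.3 ATL\* and ATL Module Checking

An *open* CGS has an agent $env$ that, at each state, either is in control (an *environment state*) or is passive (a *system state*). A set $E$ of successors of $s$ is *admissible* if it is nonempty and, when $s$ is a system state, contains all successors.

A *strategy tree* $\mathcal T$ is a tree of finite paths with root $s_0$. The children of a node $x$ are the paths $xs$ with $s\in E(x)$, where $E(x)$ is admissible at the last state of $x$. The tree inherits labels and decisions from $\mathcal G$, and decisions leading outside $E(x)$ become undefined. We identify a child with its last state. The options of $A$ at $x$ are then the nonempty sets $O\cap E(x)$, where $O$ is an option at the last state of $x$.

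We write $\mathcal G\models^r\varphi$ if the state formula $\varphi$ holds at the root of every strategy tree. *Module checking* is the problem of deciding this for a finite open CGS.

## 3 Decision procedures

The upper bounds follow from the next result, applied to $\Phi=\neg\varphi$.

**Theorem 2.** *Let $\mathcal G$ be a finite open CGS with at most $d$ successors per state, and let $\Phi$ be a state formula. Whether some strategy tree satisfies $\Phi$ can be decided in time $(2^d|\mathcal G|)^{m^{O(1)}}$, where $m=2^{2^{O(|\Phi|)}}$ for ATL\* and $m=O(|\Phi|)$ for ATL.*

Since $d\le|\mathcal G|$, this is triply exponential for ATL\* and exponential for ATL. Since also $d\le|Ac|^{|Ag|}$, it is polynomial when $\Phi$, $Ag$ and $Ac$ are fixed.

### 3.1 From ATL\* to threads

Discard the propositions not occurring in $\Phi$, and let $B$ be the set of basic subformulas of $\Phi$. For a subformula $\psi$, let $\widehat\psi$ be the LTL formula obtained by treating its maximal basic subformulas as propositions.

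A *labeling* $\lambda$ of a strategy tree adds a subset of $B$ to the label of each node. It is *correct* if, for all nodes $x$ and all $\beta=\langle\!\langle A\rangle\!\rangle\psi\in B$,
$$\beta\in\lambda(x)\iff A\text{ can enforce from }x\text{ that the sequence of }\lambda\text{-labels satisfies }\widehat\psi .$$
By induction on $\beta$, the unique correct labeling is the one that lists the formulas true at each node. So a tree satisfies $\Phi$ iff it has a correct labeling whose root label satisfies $\widehat\Phi$.

For each $\beta=\langle\!\langle A\rangle\!\rangle\psi\in B$, take a deterministic parity automaton $D_\beta^+$ for $\widehat\psi$. Let $D^-_\beta$ be a copy with all colors increased by 1. Let $Q$ be the disjoint union of the state sets of all these automata, with transition function $\delta$. By (F1) and (F2), $|\Phi|+|Q|$ is bounded by some $m=2^{2^{O(|\Phi|)}}$. For ATL, four states per automaton suffice, so we may take $m=O(|\Phi|)$.

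A *guide* $g$ assigns a set $g(x,q)\subseteq E(x)$ to every node $x$ and every $q\in Q$. It must meet two local requirements, in which $A$ is the coalition of $\beta$:

* for $q$ in $D_\beta^+$, the set $g(x,q)$ is an option of $A$ at $x$;
* for $q$ in $D_\beta^-$, the set $g(x,q)$ meets every option of $A$ at $x$.

Given $\lambda$ and $g$, a *thread* is a sequence $(x_0,q_0)(x_1,q_1)\cdots$ with
$$x_{k+1}\in g(x_k,q_k),\qquad q_{k+1}=\delta(q_k,\lambda(x_k)).$$
It may start at any node $x_0$ and for any $\beta\in B$. The state $q_0$ is the initial state of $D^+_\beta$ if $\beta\in\lambda(x_0)$, and of $D^-_\beta$ otherwise. The thread is *accepting* if $q_0q_1\cdots$ satisfies the parity condition.

**Lemma 1.** *A labeling is correct iff there is a guide all of whose threads are accepting.*

*Proof.* Suppose $g$ is such a guide, and let $\beta=\langle\!\langle A\rangle\!\rangle\psi$. If $\beta\in\lambda(x)$, then $A$ runs $D^+_\beta$ from $x$ and selects the options given by $g$. Every outcome carries a thread, so it satisfies $\widehat\psi$. If $\beta\notin\lambda(x)$, take any strategy for $A$. Run $D^-_\beta$ from $x$, always moving to a child that lies both in the selected option and in the set given by $g$. This outcome carries a thread, so it violates $\widehat\psi$. Hence $\lambda$ is correct.

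Conversely, let $\lambda$ be correct. For each $\beta$, consider the following parity game. At $(x,q)$, with $q$ in $D_\beta^+$, the first player picks an option $O$ of $A$ at $x$. At $(x,q,O)$, the second player picks $y\in O$, and play continues from $(y,\delta(q,\lambda(x)))$. Both positions have the color of $q$. For the initial state $q$, correctness says that the first player wins from $(x,q)$ iff $\beta\in\lambda(x)$.

Take the two positional strategies of (F3), extended arbitrarily to all positions. Let $g(x,q)$ be the first player's choice at $(x,q)$. For the copy $\bar q$ of $q$ in $D^-_\beta$, let $g(x,\bar q)$ be the set of the second player's replies at the positions $(x,q,O)$. This defines a guide. A thread in $D^+_\beta$ follows the first player's strategy from a position she wins. A thread in $D^-_\beta$ follows the second player's strategy from a position he wins. Both are therefore accepting. ∎

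### 3.2 Upper bounds for ATL and ATL\* module checking

*Proof of Theorem 2.* Two players, Builder and Pathfinder, start at $s_0$. In a round at state $s$, Builder announces the data of one node:

* an admissible set $E$ of successors of $s$;
* a label $\ell$ extending $Lab(s)$ by a subset of $B$, which in the first round must satisfy $\widehat\Phi$;
* sets $g(q)\subseteq E$, for $q\in Q$, that meet the requirements on a guide. These requirements depend only on $s$ and $E$.

Pathfinder then picks the next state $s'\in E$. The round emits the letter $(\ell,K)$, where $K=\{q:s'\in g(q)\}$.

A strategy of Builder is the same thing as a strategy tree with a labeling and a guide, where the root label satisfies $\widehat\Phi$. The plays following it are the branches of that tree. If a branch emits $(\ell_0,K_0)(\ell_1,K_1)\cdots$, then the threads along it are the runs $q_iq_{i+1}\cdots$ on $\ell_i\ell_{i+1}\cdots$ that start in an initial state prescribed by $\ell_i$ and have $q_k\in K_k$ for all $k\ge i$. Builder wins the play if all these runs are accepting. Every thread lies along a branch. So, by Lemma 1, Builder has a winning strategy iff some strategy tree satisfies $\Phi$.

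A Büchi automaton with $O(m^2)$ states recognizes the words on which Builder loses. It guesses a thread and an odd color, and checks that from some point on this color recurs and is never exceeded. By (F2), Builder's winning condition is recognized by a deterministic parity automaton with $2^{O(m^2\log m)}$ states and $O(m^2)$ colors.

Builder has at most $2^{d+m+dm}$ moves per round. The product of the game with this automaton is thus a parity game with $|S|\cdot2^{O(dm+m^2\log m)}$ positions and $O(m^2)$ colors. By (F3), it can be solved within the stated time. ∎

**Remark.** In [3], the sets $Ag$ and $Ac$ are fixed at the outset. Item 3 of Theorem 1 fails for unbounded $Ac$, unless P = NP. Given a 3-uniform hypergraph, let agent 1 choose an edge while agent 2 chooses an index in $\{1,2,3\}$, and move to the vertex so determined. Each vertex is an environment state leading to two sinks, exactly one of which is labeled $p$. A strategy tree violates
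$$\langle\!\langle1\rangle\!\rangle\mathsf X\,\mathsf{EX}\,p\ \vee\ \langle\!\langle1\rangle\!\rangle\mathsf X\,\mathsf{EX}\,\neg p$$
iff every edge has a vertex keeping only the first sink and a vertex keeping only the second. Such a tree exists iff the hypergraph is 2-colorable, which is an NP-complete question [8].

## 4 3EXPTIME-hardness of ATL\* module checking

Alternating doubly exponential space equals 3EXPTIME [5]. Fix a one-tape alternating Turing machine $\mathcal M$ for a 3EXPTIME-complete language. It has tape alphabet $\Sigma$ with blank $\sqcup$, states $Q=Q_\exists\uplus Q_\forall$, initial state $q_0$, and accepting states $F$. Each pair in $Q\times\Sigma$ has two transitions, called the *branches* $l$ and $r$.

An input is accepted if it has a finite computation tree with accepting leaves. In such a tree, inner universal configurations have both successors and inner existential ones have one.

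On a nonempty input $\alpha$, the machine never moves left of its first cell and uses fewer than $2^{2^n}$ cells, where $n\ge|\alpha|$ is a fixed polynomial in $|\alpha|$.

**Theorem 3.** *There is a two-player turn-based open CGS $\mathcal G$, depending only on $\mathcal M$, with the following property. From $\alpha$ one can compute in polynomial time an ATL\* state formula $\varphi$ such that $\mathcal M$ accepts $\alpha$ iff some strategy tree of $\mathcal G$ satisfies $\varphi$.*

The last condition means $\mathcal G\not\models^r\neg\varphi$. Since 3EXPTIME is closed under complement, the lower bound in item 1 of Theorem 1 follows.

**Construction of the open CGS.** Let $\Gamma=\Sigma\cup(Q\times\Sigma)\cup\{\#\}$ be the set of *symbols*. Those in $Q\times\Sigma$ are *head symbols*, and $\#$ is a new delimiter. The structure is given below, where all states other than the symbols are fresh. Each state is labeled by a proposition of the same name, and the controlling agent picks the successor.

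| State | Controlled by | Successors |
|---|---|---|
| $beg$ (initial) | $env$ | $0,1,\bullet$, and all of $\Gamma$ |
| $0,\ 1,\ \bullet$ | $env$ | $0,1,\bullet$, and all of $\Gamma\setminus\{\#\}$ |
| $a\in\Gamma$ | $sys$ if $a\in Q_\forall\times\Sigma$, otherwise $env$ | $l,\ r$ |
| $l,\ r$ | $sys$ | $beg,\ test$ |
| $test,\ \mathsf v_0,\ \mathsf v_1$ | $sys$ | $\mathsf u_0,\ \mathsf u_1$ |
| $\mathsf u_0,\ \mathsf u_1$ | $env$ | $\mathsf v_0,\ \mathsf v_1$ |

After $test$, the players take turns producing bits forever. We denote by $u$ the first $n$ bits of the system and by $v$ the first $n$ bits of the environment.

Let $W$ be the set of environment states in the first three rows. A strategy tree is *rigid* if every node with state in $W$ has exactly one child. A *main path* is an infinite path from the root that avoids $test$. Every finite path from the root that avoids $test$ extends to a main path.

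**Encoding of computations.** A main path that visits $beg$ infinitely often is a sequence of *cells*
$$beg\cdot x_i\cdot a_i\cdot e_i\qquad(i\ge0),\qquad x_i\in\{0,1,\bullet\}^{\ast},\quad a_i\in\Gamma,\quad e_i\in\{l,r\}.$$
The *content* of cell $i$ is $c_i=(a_i,e_i)$. Its *name* $N_i$ is the set of words in $\{0,1\}^n$ that occur as factors of $x_i$. Every string $x_i$ defines a name, so there is no syntax to check. By the construction of $\mathcal G$, if $a_i=\#$ then $N_i=\emptyset$.

Let $next:(\Gamma\times\{l,r\})^3\to\Gamma$ be the local rule of $\mathcal M$. If the middle symbol is $\#$, its value is $\#$. Otherwise its value is the symbol in the middle cell after one step, in which a head takes the branch attached to it. (If there are several heads, take any symbol other than $\#$.) Thus the value is $\#$ exactly when the middle symbol is, and a head that moves onto $\#$ disappears.

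Put $w=w_0\cdots w_{|\alpha|}=\#\,(q_0,\alpha_1)\,\alpha_2\cdots\alpha_{|\alpha|}$. A sequence of cells is *initialized* if its symbols begin with $w\sqcup^k\#$ for some $k\ge0$. Its *width* $L\ge2$ is the index of the second $\#$. It is a *table* if, in addition,
$$a_{i+1+L}=next(c_i,c_{i+1},c_{i+2})\qquad\text{for all }i\ge0.\tag{1}$$
A table is *accepting* if it contains a symbol of $F\times\Sigma$.

**Lemma 2.**

*(a) If all main paths of some rigid strategy tree are accepting tables, then $\mathcal M$ accepts $\alpha$.*

*(b) Suppose $\mathcal M$ accepts $\alpha$ using fewer than $L$ cells, where $L>|\alpha|$. Prescribe strings $x_i$, with $x_i$ empty whenever $L$ divides $i$. Then there is a rigid strategy tree, unpruned after $test$, whose main paths are accepting tables of width $L$ carrying these strings.*

*Proof.* In a table, the delimiters lie at the multiples of $L$ and cut the symbols into rows. By (1), the rows are the successive configurations of the run that takes the branches attached to the head symbols, as long as the head stays within $L-1$ cells. If it leaves them, no later row has a head symbol. So an accepting table spells a true run of $\mathcal M$ up to an accepting configuration.

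(a) Cut every main path at its first accepting symbol. By rigidity, main paths fork only at universal head symbols, and there they take both branches. The runs they spell therefore form a computation tree with accepting leaves. It is finite by König's lemma.

(b) The environment writes the prescribed strings, the symbols $a_0,\dots,a_L$ of the initial row, and then the symbols dictated by (1). Since $L\ge2$, these depend only on cells already written. At existential head symbols it follows a fixed accepting computation tree until a leaf is reached. All its other branches are $l$. ∎

Condition (1) refers to the distance $L$. We now replace this distance by equality of names. A pair $i<j$ is *close* if exactly one of $a_i,\dots,a_{j-1}$ is $\#$. A *fault* is a close pair such that
$$N_i=N_j\quad\text{and}\quad\bigl(N_{i+1}\ne N_{j+1}\ \text{ or }\ a_{j+1}\ne next(c_i,c_{i+1},c_{i+2})\bigr).$$

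**Lemma 3.**

*(a) An initialized sequence of cells without faults is a table.*

*(b) A table of width $L$ in which $N_i=N_j\iff i\equiv j\pmod L$ has no fault.*

*Proof.* (a) Let $L$ be the width. We show by induction on $i$ that $N_i=N_{i+L}$ and that, up to index $i+L$, the delimiters lie exactly at the multiples of $L$. This holds for $i=0$, because $N_0=N_L=\emptyset$.

If it holds for $i$, then $(i,i+L)$ is a close pair with equal names. As it is not a fault, we obtain $N_{i+1}=N_{i+1+L}$ and equation (1) for $i$. In particular, $a_{i+1+L}=\#$ iff $a_{i+1}=\#$. This completes the induction and proves (1) for all $i$.

(b) A close pair with equal names has $j=i+L$. Hence $N_{i+1}=N_{j+1}$, and (1) gives the required symbol. ∎

**Construction of the ATL\* formula.** To expose a fault $(i,j)$, the system will walk from the beginning of cell $i$ to the end of cell $j+1$ and enter $test$. We use the following LTL abbreviations:
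$$
\begin{aligned}
\triangleright\theta&:=\mathsf X\bigl(\neg beg\ \mathsf U\ (beg\wedge\theta)\bigr),\\
tgt&:=beg\wedge\triangleright\mathsf X(\neg beg\ \mathsf U\ test),\\
@\theta&:=\neg\#\ \mathsf U\ \bigl(\#\wedge\mathsf X(\neg\#\ \mathsf U\ (tgt\wedge\theta))\bigr),\\
[\theta]&:=(beg\vee0\vee1\vee\bullet)\ \mathsf U\ \theta .
\end{aligned}
$$
Read them at the beginning of cell $i$.

* The formula $\triangleright\theta$ evaluates $\theta$ at the beginning of the next cell.
* The formula $tgt$ marks the beginning of the last cell but one before $test$. So $@\theta$ holds iff the path enters $test$ right after some cell $j+1$, the pair $(i,j)$ is close, and $\theta$ holds at the beginning of cell $j$.
* For $a\in\Gamma$, the formula $[a]$ says $a_i=a$. For $c=(a,e)$ we write $[c]$ for $[a\wedge\mathsf Xe]$, which says $c_i=c$.

On a path that enters $test$, the next two formulas say that $u$, respectively $v$, belongs to the name of the current cell:
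$$
\begin{aligned}
has_u&:=\Bigl[\,\bigwedge_{k=1}^n\ \bigvee_{b\in\{0,1\}}\bigl(\mathsf X^{k-1}b\wedge\mathsf F(test\wedge\mathsf X^{2k-1}\mathsf u_b)\bigr)\Bigr],\\
has_v&:=\Bigl[\,\bigwedge_{k=1}^n\ \bigvee_{b\in\{0,1\}}\bigl(\mathsf X^{k-1}b\wedge\mathsf F(test\wedge\mathsf X^{2k}\mathsf v_b)\bigr)\Bigr].
\end{aligned}
$$
Indeed, each conjunction holds exactly where an occurrence of the word begins. The brackets confine this occurrence to $x_i$, since $x_i$ is followed by a symbol and not by a bit. Now put
$$
\begin{aligned}
wrong&:=\bigvee_{c,c',c''}\bigl([c]\wedge\triangleright[c']\wedge\triangleright\triangleright[c'']\wedge\neg@\triangleright[next(c,c',c'')]\bigr),\\
err&:=@\mathit{true}\ \wedge\ (has_v\leftrightarrow@has_v)\ \wedge\ \bigl(\neg(\triangleright has_u\leftrightarrow@\triangleright has_u)\vee wrong\bigr).
\end{aligned}
$$
A path from the beginning of cell $i$ satisfies $err$ iff it enters $test$ right after a cell $j+1$ with $(i,j)$ close, and both of the following hold:
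$$v\in N_i\iff v\in N_j,\tag{2}$$
$$u\text{ lies in exactly one of }N_{i+1},N_{j+1},\quad\text{or}\quad a_{j+1}\ne next(c_i,c_{i+1},c_{i+2}).\tag{3}$$
All the cells mentioned lie on the path, because $i+2\le j+1$.

**Lemma 4.** *Let $\mathcal T$ be a rigid strategy tree whose main paths all visit $beg$ infinitely often. If some main path has a fault, then $\langle\!\langle sys\rangle\!\rangle err$ holds at some $beg$-node. The converse holds if $\mathcal T$ is unpruned after $test$.*

*Proof.* Let $(i,j)$ be a fault of a main path. By rigidity, the system can force the play to follow this path from the beginning of cell $i$ to the end of cell $j+1$. It then enters $test$. If $N_{i+1}\neq N_{j+1}$, it spells a word $u$ lying in exactly one of them; otherwise it spells any word. This ensures (3). Condition (2) holds for every $v$, since $N_i=N_j$.

Conversely, fix a strategy enforcing $err$ from the beginning of a cell $i$. By rigidity, its outcomes coincide until they enter $test$. So they all enter it after the same cell $j+1$, and $(i,j)$ is close. As nothing is pruned after $test$, every $v\in\{0,1\}^n$ occurs in some outcome. Hence (2) gives $N_i=N_j$. By (3) for any one outcome, $(i,j)$ is a fault of every main path through the end of this cell $j+1$. ∎

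*Proof of Theorem 3.* Let $acc$ be the disjunction of the symbols in $F\times\Sigma$, and let $S$ be the set of states of $\mathcal G$. Define
$$
\begin{aligned}
rigid&:=\mathsf{AG}\bigwedge_{s\in W}\Bigl(s\to\bigvee_{s'\in S}\mathsf{AX}s'\Bigr),\\
init&:=\bigwedge_{k=0}^{|\alpha|}\triangleright^k[w_k]\ \wedge\ \triangleright^{|\alpha|+1}\Bigl(\bigl(\bigwedge_{a\in\Gamma\setminus\{\sqcup\}}\neg a\bigr)\ \mathsf U\ \#\Bigr),\\
\varphi&:=rigid\ \wedge\ \mathsf A\bigl(\mathsf G\neg test\to(\mathsf{GF}\,beg\wedge init\wedge\mathsf F\,acc)\bigr)\ \wedge\ \mathsf{AG}\bigl(beg\to\neg\langle\!\langle sys\rangle\!\rangle err\bigr).
\end{aligned}
$$
Since $\mathcal M$ is fixed, $\varphi$ has size $O(n^2)$ and is computable in polynomial time.

Suppose a strategy tree satisfies $\varphi$. Then it is rigid, and its main paths are initialized sequences of cells containing an accepting symbol. They have no faults by Lemma 4, so they are accepting tables by Lemma 3(a). By Lemma 2(a), $\mathcal M$ accepts $\alpha$.

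Suppose $\mathcal M$ accepts $\alpha$. Put $L=2^{2^n}$ and enumerate the subsets of $\{0,1\}^n$ as $Z_0=\emptyset,Z_1,\dots,Z_{L-1}$. Let $x_i$ list the words of $Z_{i\bmod L}$, separated by $\bullet$, so that $N_i=Z_{i\bmod L}$. The tree given by Lemma 2(b) satisfies the first two conjuncts of $\varphi$. Its main paths have no faults by Lemma 3(b), so it satisfies the third conjunct by Lemma 4. ∎

**The remaining lower bounds.** In [3], the hardness claims in items 2 and 3 of Theorem 1 are inherited from CTL module checking [12]. They also have short direct proofs with fixed agents and actions.

For item 2, let $\mathcal M$ instead be an alternating machine for an EXPTIME-complete language that uses fewer than $L$ cells, with $L>|\alpha|$ polynomial in $|\alpha|$ [5]. Keep only the states $beg,l,r$ and $\Gamma$ of $\mathcal G$. Every path is now a main path, every cell has length 3, and Lemma 2 holds with all $x_i$ empty. Take the conjunction of $rigid$, of $\mathsf{AF}\,acc$, and of the formulas $(\mathsf{AX})^{3k+1}a_k$ for the symbols $a_0,\dots,a_L$ of the initial row. To express (1), add for all contents $c=(a,e)$, $c'=(a',e')$, $c''=(a'',e'')$ the conjunct
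$$\mathsf{AG}\Bigl(a\to\mathsf{AX}\bigl(e\to(\mathsf{AX})^2(a'\to\mathsf{AX}(e'\to(\mathsf{AX})^2(a''\to\mathsf{AX}(e''\to(\mathsf{AX})^{3L-4}\,next(c,c',c'')))))\bigr)\Bigr).$$
This is an ATL formula of polynomial size. By Lemma 2, some strategy tree satisfies it iff $\mathcal M$ accepts $\alpha$.

For item 3, recall that evaluating monotone circuits of fan-in two is PTIME-complete [9]. Start at the output gate, give the OR gates to $sys$ and the AND gates to $env$, and make the inputs sinks, labeled $p$ when true. The unpruned tree satisfies $\langle\!\langle sys\rangle\!\rangle\mathsf Fp$ iff the circuit evaluates to true. Pruning only removes outcomes of the system's strategies. So the formula holds in all strategy trees iff the circuit evaluates to true. This completes the proof of Theorem 1.

## 5 Conclusion

We have reproved the complexity bounds of Bozzelli and Murano with one parity game for the upper bounds and a counter-free reduction for 3EXPTIME-hardness. The reduction also shows where the extra exponential over CTL\* comes from. Apart from path quantifiers, the formula contains a single strategic quantifier. It provides an equality test on doubly exponentially many names, and equality alone suffices to align configurations. A natural next question is whether names can also simplify the 4EXPTIME lower bound for pushdown systems [4].
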